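\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amsfonts,amssymb,bm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newcommand{\ii}{{\rm i}}
\newcommand{\dom}{\operatorname{dom}}
\begin{document}
\begin{frontmatter}
\title{On the dynamics of a particle in a thin conical layer}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The Hamiltonians of a free particle and of a harmonic oscillator on a cone, including the boundary condition at the tip, are derived from a hard-wall layer of width $\delta$, with an error estimate in the resolvent norm. The boundary condition has no limit as $\delta\to0$. On the circular double cone it is periodic in $\ln\delta$ and joins the nappes only at zero angular momentum. For uniform thickening, the tip is shown to transmit at all opening angles outside a discrete set.
\end{abstract}
\end{frontmatter}

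\section{Introduction}
Quantization on a cone requires a rule for what happens at the tip. Kowalski and Rembieli\'nski \cite{KR} solved the free motion and the harmonic oscillator on a double cone. They found that the tip is crossed only at zero angular momentum, and that this motion is unstable. Their Hamiltonian rests on a postulated choice of operators. Later work treated the Dirac equation on the double cone \cite{Gom} and classified transmission conditions on abstract conic surfaces \cite{BP,GM}, without deciding which of them a confined particle obeys. On surfaces of bounded curvature the Hamiltonian is fixed by the thin-layer limit of Jensen, Koppe and da Costa \cite{JK,dC}, which holds in the norm resolvent sense \cite{KRRS}. At the tip of a cone da Costa's potential is a supercritical inverse-square attraction, which has been handled by cutting off or rounding the tip within the two-dimensional model \cite{FM,MK}. For three-dimensional conical layers, the published results known to us concern bound states \cite{ET,DOR,OBP}.

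Here we carry out the thin-layer limit at the tip itself, for cones with general smooth cross-section, any number of nappes and a junction of arbitrary shape. The main result, Theorem 1, identifies the self-adjoint Hamiltonian on the cone and bounds the error in operator norm. For the double cone it turns the selection rule of \cite{KR} into a consequence of three-dimensional quantum mechanics, and it changes the dynamics of the states that pass. The idea that zero-energy solutions in the junction determine the boundary condition comes from the work of Molchanov and Vainberg \cite{MV} and Grieser \cite{Gr} on networks of tubes. Logarithmic periodicity in a cutoff is familiar for the inverse-square potential \cite{Case,Bea} and for rounded corners and blunted cusps \cite{CCN,NPT}.

Section 2 sets up the problem, Sec.\ 3 describes the zero-energy states, and Sec.\ 4 derives the effective Hamiltonian. Sections 5 and 6 treat free motion on the double cone and tunnelling through its tip. Section 7 treats the oscillator.

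\section{The cone and the conical layer}
Let $\Sigma$ be a finite union of disjoint smooth simple closed curves on the unit sphere, with arclength parametrization $\bm c(s)$. Put $\bm n=\bm c\times\bm c'$, so that $\bm n'=\kappa\bm c'$, where $\kappa$ is the geodesic curvature. The cone consists of the points $l\bm c(s)$, $l>0$. Let $\Omega\subset\mathbb R^3$ be any open set which coincides outside a ball with the layer
\begin{equation}
x=l\bm c(s)+t\bm n(s),\qquad l>0,\quad |t|<\tfrac12 .
\end{equation}
Nothing is assumed about $\Omega$ inside the ball. In units $\hbar=2m=1$, a particle in the layer $\delta\Omega$ has the Hamiltonian
\begin{equation}
H_\delta=-\Delta_{\delta\Omega}-\frac{\pi^2}{\delta^2}+\frac{\omega^2|x|^2}{4},\qquad\omega\ge0,
\end{equation}
with Dirichlet boundary conditions. We have subtracted the transverse ground state energy. We write $H=-\Delta_\Omega-\pi^2$ for the free operator at unit width.

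Take $R$ so large that $(l,s,t)$ are coordinates in $\Omega$ for $l>R/2$, and let $\mathcal E$ be the region $l>R$. The metric is $dl^2+r^2ds^2+dt^2$ with $r=l+t\kappa$. On $\mathcal E$ we always multiply wave functions by $r^{1/2}$, which makes the measure $dl\,ds\,dt$. Then
\begin{equation}\label{H}
H=-\partial_l^2-\partial_t^2-\pi^2-\frac{1+\kappa^2}{4r^2}-r^{-1/2}\partial_sr^{-1}\partial_sr^{-1/2}=h+T+W,
\end{equation}
where $W$ is the remainder and
\begin{equation}
h=-\partial_l^2+\frac{B-\frac14}{l^2},\qquad B=-\partial_s^2-\frac{\kappa^2}{4},\qquad T=-\partial_t^2-\pi^2 .
\end{equation}
The operator $h$ on $\mathcal C=(0,\infty)\times\Sigma$ is da Costa's Hamiltonian, and $B$ is the operator that counts bound states in \cite{OBP}.

Let $P$ be the projection onto $\Theta(t)=\sqrt2\cos\pi t$, let $Q=1-P$, and let $D=B+{\rm const}\ge1$. The last two terms of the explicit expression in \eqref{H} equal $l^{-2}$ times a second-order operator in $s$ whose coefficients are smooth in $s$ and $t/l$. Expanding in $t/l$ and using $\int t\Theta^2dt=0$, we get at each fixed $l$
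\begin{equation}\label{W}
\|Wv\|\le Cl^{-3}\|Dv\|,\qquad \|PWPv\|\le Cl^{-4}\|Dv\| .
\end{equation}
Norms are $L^2$ norms, over the region shown in the subscript if there is one, and $\langle x\rangle=(1+|x|^2)^{1/2}$.

Write the eigenvalues of $B$ as $\nu_n^2$, with $\nu_n$ nonnegative or imaginary. \emph{We assume throughout that $1$ is not an eigenvalue of $B$.} This holds for all circular cones (Sec.\ 5). Since the lowest eigenvalue is nonpositive,
\begin{equation}
\gamma_0=\min_n|1-{\rm Re}\,\nu_n|\in(0,1].
\end{equation}

We need two weighted estimates. The first is of Kondrat'ev type \cite{Kon}. Suppose that $|1-\beta|\ne{\rm Re}\,\nu_n$ for all $n$, and that $l^\beta f\in L^2(\mathcal C)$. Then $hu=f$ has exactly one solution with $l^{\beta-2}u\in L^2(\mathcal C)$, and
\begin{equation}\label{P}
\|l^{\beta-2}Du\|+\|l^{\beta-1}\partial_lu\|\le C\|l^\beta f\| .
\end{equation}
Indeed, in the $n$th mode of $B$ substitute $u=l^{3/2-\beta}y(\ln l)$. After a Fourier transform the equation becomes multiplication by $\nu_n^2-(1-\beta+\ii\xi)^2$, whose modulus is at least $c(1+|\nu_n|^2+\xi^2)$.

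For the second estimate let $v=Qv$ be supported in $l\ge R$ and vanish on the walls, with $l^{-2}v\in L^2$. For $0\le\beta\le2$ and large $R$,
\begin{equation}\label{Q}
\|l^\beta v\|+\|l^\beta\partial_lv\|+\|l^{\beta-2}Dv\|\le C\|l^\beta(h+T)v\|,
\end{equation}
with $C$ independent of $R$. To see this, note that each mode satisfies $-y''+py=f$, where $p=(k^2-1)\pi^2+(\nu_n^2-\frac14)l^{-2}$ and $k\ge2$. For $l\ge R$ we have $p\ge c(1+|\nu_n|^2l^{-2})$ and $|p^{(i)}|\le Cpl^{-i}$, $i=1,2$. Multiplication by $\mu^2p\bar y$, with $\mu=l^\beta(1+\epsilon l)^{-4}$, gives
\[
\int\mu^2\big(p|y'|^2+p^2|y|^2\big)=\tfrac12\int(\mu^2p)''|y|^2+{\rm Re}\int\mu^2pf\bar y .
\]
The first term on the right is at most $CR^{-2}\int\mu^2p^2|y|^2$ and can be absorbed. Letting $\epsilon\to0$ and summing over modes yields \eqref{Q}.

Now let $\mathcal S$ be the finite-dimensional space of solutions of $h\sigma=0$ built from the modes with $\nu_n^2<1$. Their radial parts are $l^{1/2\pm\nu_n}$, or $l^{1/2}$ and $l^{1/2}\ln l$ if $\nu_n=0$. These are exactly the solutions for which $\sigma$ is square integrable near $l=0$ and $l^{-2}\sigma$ is square integrable near infinity. No nonzero $\sigma\in\mathcal S$ is itself square integrable near infinity. By \eqref{P} with $\beta=0$, every $u\in L^2(\mathcal C)$ with $hu\in L^2(\mathcal C)$ decomposes uniquely as
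\begin{equation}\label{dec}
u=\sigma+u_0,\quad\sigma\in\mathcal S,\qquad \|l^{-2}Du_0\|+\|l^{-1}\partial_lu_0\|\le C\|hu\| .
\end{equation}
The Wronskian
\begin{equation}
\{\sigma,\tilde\sigma\}=\int_\Sigma(\bar\sigma\,\partial_l\tilde\sigma-\tilde\sigma\,\partial_l\bar\sigma)\,ds
\end{equation}
is independent of $l$ and nondegenerate on $\mathcal S$. A subspace $\Lambda\subset\mathcal S$ is called Lagrangian if it equals its complement $\Lambda^\perp$ with respect to this form. The modes in $\mathcal S$ are limit circle at $l=0$ and the others are limit point. By Weyl's theory, the self-adjoint realizations of $h$ are therefore the operators $h_\Lambda$ defined by requiring $\sigma\in\Lambda$ in \eqref{dec}, with $\Lambda$ Lagrangian.

\section{Zero-energy states in the conical layer}
We now show that the junction selects one Lagrangian subspace. Put
\begin{equation}
\|w\|_*=\|w\|_{\Omega\setminus\mathcal E}+\|l^{-2}Dw\|_{\mathcal E}+\|l^{-1}\partial_lw\|_{\mathcal E}+\|Qw\|_{\mathcal E}.
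\end{equation}
Let $Y$ be the Banach space of functions $w$ such that $\eta w\in\dom H$ for all $\eta\in C_0^\infty(\mathbb R^3)$ and $\|w\|_*+\|Hw\|<\infty$. Let $N$ be the space of $U\in Y$ with $HU=0$. We use freely the local gradient (Caccioppoli) estimate and $H^2$ regularity near the smooth walls of $\mathcal E$. In particular, square integrable elements of $Y$ belong to $\dom H$.

Take a smooth $\chi(l)$ equal to $0$ for $l\le R$ and to $1$ for $l\ge2R$. For $w\in Y$ the function $v=\chi w$ satisfies
\begin{equation}\label{loc}
(h+T)v=\chi Hw-[\partial_l^2,\chi]w-Wv .
\end{equation}
Apply \eqref{P} to $Pv$ and \eqref{Q} to $Qv$, both with $\beta=0$. Since $\|Wv\|\le CR^{-1}\|l^{-2}Dv\|$, the last term is absorbed when $R$ is large. We fix such an $R$ and obtain
\begin{equation}
\|w\|_*\le C\big(\|Hw\|+\|w\|_K\big),
\end{equation}
where $K$ is a bounded part of $\Omega$. Cutting off at large $|x|$ and using Fatou's lemma shows that $\dom H\subset Y$. The restriction $Y\to L^2(K)$ is compact by Rellich's theorem. Hence $N$ is finite-dimensional, $H:Y\to L^2$ has closed range, and
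\begin{equation}\label{dist}
\min_{U\in N}\|w-U\|_*\le C\|Hw\|,\qquad w\in Y .
\end{equation}

Next let $U\in N$ and $v=\chi U$. By \eqref{W} we have $lWv\in L^2$. Thus \eqref{loc} and \eqref{Q} with $\beta=1$ show that $lQv$, $l\partial_lQv$ and $l^{-1}DQv$ are in $L^2$. Both bounds in \eqref{W} now give $l^2PWv\in L^2$. So \eqref{P} applies with $\beta=2$, and the solution it provides differs from $Pv$ by an element of $\mathcal S$. Therefore
\begin{equation}\label{as}
U=\sigma(U)\Theta+y\quad\text{on }\mathcal E,\qquad\sigma(U)\in\mathcal S,\quad y,\ l\partial_ly\in L^2(\mathcal E).
\end{equation}
The kernel of the map $U\mapsto\sigma(U)$ is the space $\ker H$ of square integrable zero modes.

For $\Phi\in\ker H$ the argument can be continued. In that case $DPv\in L^2$, so $l^2Wv\in L^2$. Then \eqref{Q} with $\beta=2$ gives $l^2Qv,\,DQv\in L^2$, whence $l^3Wv\in L^2$. Use \eqref{P} with $\beta=2+\gamma$, where $0<\gamma<\gamma_0$. The solution it provides equals $Pv$, because no $\nu_n$ lies in $[1,1+\gamma]$. It follows that
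\begin{equation}\label{ker}
\|\langle x\rangle^\gamma\Phi\|\le C\|\Phi\|,\qquad\Phi\in\ker H,\quad0<\gamma<\gamma_0 .
\end{equation}

We define
\begin{equation}\label{Lam}
\Lambda=\{\sigma(U):U\in N\}
\end{equation}
and check that it is Lagrangian. Splitting $w$ into $Pw$ and $Qw$ and using \eqref{W}, we find for every function $u(l,s)$
\begin{equation}\label{pair}
|\langle W\chi u\Theta,w\rangle|\le C\|l^{-2}Du\|_{l>R}\,\|w\|_* .
\end{equation}
Consider Green's formula on the part of $\Omega$ cut off at $l=L$, for two functions of the form \eqref{as}. The boundary term is the Wronskian of the two leading parts plus a remainder. The remainder divided by $L$ is integrable at infinity by the Cauchy--Schwarz inequality, so the remainder tends to zero along some sequence $L\to\infty$. This gives
\begin{equation}
\{\sigma(U),\sigma(\tilde U)\}=0,\qquad\langle H\chi\sigma\Theta,U\rangle=\{\sigma,\sigma(U)\}
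\end{equation}
for $U,\tilde U\in N$ and $\sigma\in\mathcal S$. The first identity says that $\Lambda\subset\Lambda^\perp$.

Conversely, let $\sigma\in\Lambda^\perp$. The functional $w\mapsto\langle H\chi\sigma\Theta,w\rangle$ vanishes on $N$, and by \eqref{pair} it is bounded by $C\|w\|_*$. By \eqref{dist} it is then bounded by $C\|Hw\|$. The Riesz theorem gives $y\in L^2$ with $\langle y,Hw\rangle=\langle H\chi\sigma\Theta,w\rangle$ for all $w\in\dom H$. Thus $y\in\dom H$, and $U=\chi\sigma\Theta-y$ lies in $N$ with $\sigma(U)=\sigma$. Hence $\Lambda=\Lambda^\perp$.

We fix a linear map $\sigma\mapsto U_\sigma$ from $\Lambda$ to $N$ with $\sigma(U_\sigma)=\sigma$. If $|\cdot|$ is any norm on $\mathcal S$, then $\|U_\sigma-\chi\sigma\Theta\|\le C|\sigma|$.

\section{The thin-layer limit on a cone}
Put $\Lambda_\delta=\{\sigma(\cdot/\delta):\sigma\in\Lambda\}$. We shall compare $H_\delta$ with
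\begin{equation}
h_\delta=h_{\Lambda_\delta}+\frac{\omega^2l^2}{4}.
\end{equation}
States on the cone are placed in the layer by the partial isometry
\begin{equation}
(I_\delta u)(x)=\sqrt{\frac{2}{\delta(l+t\kappa)}}\,\cos\frac{\pi t}{\delta}\;u(l,s)\quad\text{for }l>R\delta,
\end{equation}
with $I_\delta u=0$ elsewhere. Let $\Pi_\delta$ be the orthogonal projection onto the dilated copy of $\ker H$ in $L^2(\delta\Omega)$. We call an exponent $\gamma$ \emph{admissible} if $0<\gamma<\gamma_0$. We also admit $\gamma=1$ if $\ker H=\{0\}$ and $B$ has no eigenvalue in $[0,1]$.

Dilate to unit width, and write $L=1/\delta$, $I=I_1$, $\Pi=\Pi_1$. The two Hamiltonians become $L^2H+V$ and $L^2h_\Lambda+V$. Here $V=(\delta\omega|x|/2)^2$ in the layer and $V=(\delta\omega l/2)^2$ on the cone. Set
\[
M(w)=\|w\|+L^2\|Hw\|,\qquad M(u)=\|u\|+L^2\|hu\| .
\]
Below, $L$ is large and the constants do not depend on it.

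We first separate the potential from the kinetic term. Let $q(f)=\|\nabla f\|^2-\pi^2\|f\|^2$. Keeping only the $t$ derivative on $\mathcal E$, we see that $q(f)\ge-C\|\langle x\rangle^{-1}f\|^2$ on $H_0^1(\Omega)$. Put $\mu^2=V/(1+\epsilon V)$, so that $\mu\le C\delta|x|$ and $|\nabla\mu|\le C\delta$. Then
\[
{\rm Re}\,\langle Hw,\mu^2w\rangle=q(\mu w)-\|w\nabla\mu\|^2\ge-C\delta^2\|w\|^2,
\]
and so $\|L^2Hw\|^2+\|\mu^2w\|^2\le\|(L^2H+\mu^2)w\|^2+C\|w\|^2$. The same computation works for $h_\Lambda$, mode by mode. There is no boundary term at $l=0$, since $u$ and $l\partial_lu$ are square integrable there by \eqref{dec}.

Now solve $(L^2H+\mu^2-z)w=g$ for nonreal $z$ and take a weak limit as $\epsilon\to0$. This shows that $L^2H+V$ is self-adjoint on $\dom H\cap\dom V$, and that
\begin{equation}\label{sep}
M(w)+\|Vw\|\le C\|(L^2H+V-z)w\| .
\end{equation}
The same statements hold for $L^2h_\Lambda+V$.

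Next we bound states of finite energy near the tip. For $\sigma\in\mathcal S$ let $m=\|\sigma\|_{L<l<2L}$. If $\gamma<\gamma_0$, then $l^{-\gamma}\sigma$ is square integrable near zero. Scaling and the equivalence of norms on $\mathcal S$ give
\begin{equation}\label{sc}
|\sigma|+\|l^{-\gamma}\sigma\|_{l<L}\le CL^{-\gamma}m .
\end{equation}
For $\gamma=1$ all exponents $\nu_n$ in $\mathcal S$ are imaginary, and the bound on $|\sigma|$ still holds. If $u\in\dom h_\Lambda$, then \eqref{dec} implies $m\le CM(u)$. Hence
\begin{equation}\label{ub}
|\sigma|+\|u\|_{l<R}\le CL^{-\gamma}M(u),\qquad\|l^{-\gamma}u\|\le CL^{-\gamma}M(u),
\end{equation}
where the second bound is asserted, and needed, only for $\gamma<1$.

Let $w\in\dom H$ be orthogonal to $\ker H$. By \eqref{dist},
\[
w=U_\sigma+\Phi+w_0,\qquad\Phi\in\ker H,\quad\|w_0\|_*\le CL^{-2}M(w).
\]
Restriction to $L<l<2L$ gives $m\le C(M(w)+|\sigma|+\|\Phi\|)$. If $\Phi\ne0$, then $\gamma<1$, and we split the identity $\langle\Phi,w\rangle=0$ at $l=L$. By \eqref{ker} and \eqref{sc},
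\[
\tfrac12\|\Phi\|^2\le|\langle\Phi,w\rangle_{l>L}|+|\langle\Phi,U_\sigma+w_0\rangle_{\Omega\setminus\{l>L\}}|
\le C\|\Phi\|L^{-\gamma}\big(M(w)+m\big).
\]
In all cases, therefore, $|\sigma|+\|\Phi\|\le CL^{-\gamma}(M(w)+m)$. For large $L$ this gives $m\le CM(w)$, and we conclude that
\begin{equation}\label{wb}
\|(1-II^*)w\|\le\|w\|_*\le CL^{-\gamma}M(w),\qquad w\perp\ker H .
\end{equation}

We now lift $u=\sigma+u_0\in\dom h_\Lambda$ to the layer by
\begin{equation}
\tilde u=U_\sigma+\chi u_0\Theta .
\end{equation}
This is the step that requires the boundary condition \eqref{Lam}. By \eqref{dec} and \eqref{ub} we have $\|\tilde u-Iu\|\le CL^{-\gamma}M(u)$. Moreover,
\[
H\tilde u-Ihu=(\chi-1)Ihu-[\partial_l^2,\chi]u_0\Theta+W\chi u_0\Theta ,
\]
so $\tilde u\in\dom H$. The first two terms on the right are supported in $R\le l\le2R$ and have norm at most $C\|hu\|$. The third is controlled by \eqref{pair}. Thus $|\langle H\tilde u-Ihu,w\rangle|\le C\|hu\|\,\|w\|_*$. Since $\langle H\tilde u,w\rangle=\langle\tilde u,Hw\rangle$, we obtain from \eqref{wb}
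\begin{equation}\label{bil}
L^2\big|\langle Ihu,w\rangle-\langle Iu,Hw\rangle\big|\le CL^{-\gamma}M(u)M(w),\qquad w\perp\ker H .
\end{equation}

Finally, take unit vectors $f,g$ and put
\[
u=(L^2h_\Lambda+V-\bar z)^{-1}f,\qquad w=(L^2H+V-z)^{-1}g,\qquad w'=(1-\Pi)w .
\]
By \eqref{sep}, the quantities $M(u)$, $M(w')$, $\|Vu\|$ and $\|Vw\|$ are bounded. The two potentials differ on $\mathcal E$ by $(\delta\omega t/2)^2$. Applying \eqref{bil} to $w'$, we get
\[
\langle If,w'\rangle-\langle Iu,g\rangle=-\langle I(V-\bar z)u,\Pi w\rangle+O(\delta^\gamma).
\]
If $\Pi\neq0$, the term on the right is $O(\delta^\gamma)$ by \eqref{ker}, \eqref{ub} and the inequality $l^{-\gamma}V\le C\delta^\gamma(1+V)$. Since $f$ is arbitrary,
\begin{equation}\label{int}
I^*w'=(L^2h_\Lambda+V-z)^{-1}I^*g+O(\delta^\gamma).
\end{equation}
By \eqref{wb}, $w'=II^*w'+O(\delta^\gamma)$. In addition $\Pi g=\Pi Vw-z\Pi w$, and $\Pi Vw=O(\delta^\gamma)$ by \eqref{ker} and the same inequality for $V$. Adding $w'$ and $\Pi w$ proves the estimate in Theorem 1 below.

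For $\gamma=1$ the order cannot be improved. Take $U\in N$ with $\sigma(U)\ne0$, and let $w$ be $U$ cut off smoothly between $l=L$ and $l=2L$. By \eqref{as}, $\|(L^2H+V-z)w\|\le CL$. On $\Omega\setminus\mathcal E$, where all functions in the range of $I$ vanish, $w$ equals $U$, and $U$ is not identically zero there by analyticity. We have thus proved the following.

\begin{theorem}
Suppose that $1$ is not an eigenvalue of $B$. Let $\omega\ge0$, let $z$ be nonreal and let $\gamma$ be admissible. Then for all small $\delta$
\begin{equation}\label{main}
\big\|(H_\delta-z)^{-1}-I_\delta(h_\delta-z)^{-1}I_\delta^*+z^{-1}\Pi_\delta\big\|\le C\delta^\gamma .
\end{equation}
If $\gamma=1$ is admissible, the left side is also at least $c\delta$ with $c>0$.
\end{theorem}

It remains to let $\delta\to0$ in $h_\delta$. The zero modes concentrate at the tip, so $\Pi_\delta I_\delta\to0$ strongly, while $I_\delta^*I_\delta\to1$ strongly. Hence
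\[
I_\delta^*(H_\delta-z)^{-1}I_\delta-(h_\delta-z)^{-1}\to0\quad\text{strongly}.
\]
The Lagrangian subspaces form a compact set. By von Neumann's parametrization of extensions, the resolvent depends on them continuously and injectively. So it suffices to find the limit points of $\Lambda_\delta=e^{\tau G}\Lambda$ as $\tau=-\ln\delta\to\infty$, where $G=l\partial_l-\frac12$ acts on $\mathcal S$.

The eigenvalues of $G$ are $\pm\nu_n$. Split $G=G_1+G_2$, where $G_1$ is its diagonalizable part on the modes with $\nu_n^2<0$ and $G_2$, acting on the other modes, has real spectrum. The exterior product of a basis of $e^{\tau G_2}\Lambda$ is a finite sum of vectors multiplied by $\tau^ke^{\lambda\tau}$ with real $\lambda$. One term dominates, so $e^{\tau G_2}\Lambda$ converges to a subspace $\Lambda_\infty$. The limit points of $\Lambda_\delta$ then form the orbit of $\Lambda_\infty$ under the closure of the group $e^{\tau G_1}$. This orbit is a torus.

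Suppose that $\kappa\not\equiv0$. A constant trial function shows that $B$ has a negative eigenvalue $-\nu^2$. The form $\ii\{\sigma,\sigma\}$ is definite on each of the two eigenspaces of $G$ for $\pm\ii\nu$, and these are Wronskian-orthogonal to the other generalized eigenspaces. A $G$-invariant Lagrangian subspace would meet both trivially. It would then be orthogonal to both, and so contain them, which is impossible. Since the set of limit points is invariant, it cannot be a single point.

\begin{theorem}
Under the assumption of Theorem 1, the strong limit points of $I_\delta^*(H_\delta-z)^{-1}I_\delta$ as $\delta\to0$ are the resolvents of a torus of self-adjoint realizations of $h+\omega^2l^2/4$. If $\kappa\not\equiv0$, this torus has positive dimension. The thin-layer limit then does not exist, whatever the shape of the junction.
\end{theorem}

\section{Free particle on the double cone}
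For the circular double cone with opening angle $2\alpha$, $0<\alpha<\pi/2$, the set $\Sigma$ consists of two parallels, $s=\varphi\sin\alpha$ and $\kappa^2=\cot^2\alpha$. At angular momentum $j$ we have on each nappe
\begin{equation}\label{nuj}
h=-\partial_l^2+\frac{j^2-\frac14}{l^2\sin^2\alpha},\qquad\nu_j^2=\frac14+\frac{j^2-\frac14}{\sin^2\alpha}.
\end{equation}
The operator of \cite{KR} has $j^2$ in place of $j^2-\frac14$, so it is not a limit point for any junction. For $j\ne0$ we have $\nu_j>1$, whereas $\nu_0=\ii\nu$ with $\nu=\frac12\cot\alpha$. Theorem 1 therefore applies, with $\gamma=1$ whenever $\ker H=\{0\}$. Only the modes with $j=0$ enter $\mathcal S$. Thus $h_\delta$ conserves angular momentum and separates the nappes for $j\ne0$, even if the junction has no symmetry.

Write $\sigma=l^{1/2}(a_+l^{\ii\nu}+a_-l^{-\ii\nu})$, where the two components of $a_\pm\in\mathbb C^2$ refer to the two nappes. Then $\{\sigma,\sigma\}$ is proportional to $|a_+|^2-|a_-|^2$. Hence $\Lambda$ is the graph $a_-=Sa_+$ of a unitary $2\times2$ matrix $S$, and the boundary condition of $h_\delta$ is
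\begin{equation}\label{bc}
a_-=\delta^{2\ii\nu}Sa_+ .
\end{equation}
It is unchanged under $\delta\to\delta e^{-2\pi\tan\alpha}$. Along the sequence of widths obtained by repeating this step, \eqref{main} and the Trotter--Kato theorem show that the evolution in the layer converges strongly to that generated by $h_\delta$, uniformly on bounded time intervals.

For $\omega=0$ and $j=0$, the states of $h_\delta$ with energy $k^2$ are
\[
\sqrt l\,\big[A_+J_{\ii\nu}(kl)+A_-J_{-\ii\nu}(kl)\big],\qquad A_\pm\in\mathbb C^2 .
\]
By the behavior of the Bessel functions at zero, \eqref{bc} becomes
\begin{equation}
A_-=e^{\ii\vartheta}SA_+,\qquad\vartheta=2\nu\ln\frac{k\delta}{2}-2\arg\Gamma(1+\ii\nu).
\end{equation}
Put $b=e^{-\pi\nu}$. At infinity the incoming and outgoing amplitudes are proportional to $bA_++A_-$ and $A_++bA_-$. Up to a constant phase, the scattering matrix is
\[
(1+be^{\ii\vartheta}S)(b+e^{\ii\vartheta}S)^{-1}=b+(1-b^2)(b+e^{\ii\vartheta}S)^{-1}.
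\]
Let $e^{\ii\theta_1}$ and $e^{\ii\theta_2}$ be the eigenvalues of $S$. The off-diagonal entry gives the probability of passing from one nappe to the other,
\begin{equation}\label{T}
\mathcal T(k)=\frac{|S_{12}|^2\sinh^2\pi\nu}{[\cosh\pi\nu+\cos(\vartheta+\theta_1)][\cosh\pi\nu+\cos(\vartheta+\theta_2)]}.
\end{equation}
In \cite{KR} this probability equals one at all energies. Here it is periodic in $\ln k\delta$, and it is nonconstant unless $S_{12}=0$. In particular, if $S_{12}\ne0$ it stays bounded away from zero as $\delta\to0$.

\section{Tunnelling through the tip of the double cone}
We now ask whether $S_{12}\ne0$ for the most natural junction, namely the set of points at distance less than $\frac12$ from the double cone. With $\rho=(x_1^2+x_2^2)^{1/2}$, this is
\begin{equation}\label{Om}
\Omega=\big\{x:\ \big|\rho\cos\alpha-|x_3|\sin\alpha\big|<\tfrac12\big\}.
\end{equation}
On the nappes we may take $\rho=l\sin\alpha+t\cos\alpha$ and $|x_3|=l\cos\alpha-t\sin\alpha$. For $j=0$ we have there $H=-\partial_l^2+T-1/(4\rho^2)$.

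Let $\mathcal Z$ be the set of angles for which $HU=0$ has a nonzero axially symmetric solution with $e^{-4x_3}U\in H_0^1(\Omega)$. Suppose that $S_{12}=0$, or that $\ker H$ contains a nonzero state with $j=0$. Averaging over rotations, we find a nonzero axially symmetric $U\in N$ such that $\sigma(U)$ vanishes on the lower nappe. We claim that then $\alpha\in\mathcal Z$.

On the lower nappe write $U=v_1(l)\Theta+v_\perp$, with $v_\perp=QU$. Both parts are bounded in $l$ by \eqref{as}. Let $g(l)=\sup_{l'\ge l}\|v_\perp(l')\|$. By \eqref{W},
\[
|hv_1|\le Cl^{-4}|v_1|+Cl^{-3}g .
\]
Since $v_1$ is square integrable, it is obtained from $hv_1$ by variation of constants from infinity. The kernel is $\nu^{-1}\sqrt{ll'}\sin(\nu\ln(l'/l))$ up to sign, and is $O(l')$. Hence $\sup_{l'\ge l}|v_1(l')|\le g(l)$ for large $l$.

It follows that $\partial_l^2v_\perp=Tv_\perp+O(l^{-2})g$, where $T\ge3\pi^2$ on the range of $Q$. Representing the bounded solution of this equation by its Green function on $(l,\infty)$ gives
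\[
g(l+1)\le\big(e^{-\sqrt3\pi}+Cl^{-2}\big)g(l)\le e^{-5}g(l)
\]
for large $l$. Thus $U=O(e^{-5l})$ on the lower nappe. On the upper nappe $U$ grows at most polynomially. This proves the claim.

We next show that $\mathcal Z$ contains no small angles, by a compactness argument of a kind common in gluing problems. Suppose that $\alpha_n\in\mathcal Z$ tend to zero, with solutions $U_n$. Let $d_n$ maximize $e^{-4d}\|U_n\|_{d<x_3<d+1}$ over real $d$. After a translation by $d_n$ and a normalization,
\begin{equation}\label{slab}
\|U_n\|_{0<x_3<1}=1,\qquad\|U_n\|_{d<x_3<d+1}\le e^{4d}\quad\text{for all }d\in\mathbb R .
\end{equation}
Along a subsequence, $|d_n|\sin\alpha_n\to\rho_0\in[0,\infty]$.

If $\rho_0$ is finite, the domains converge locally to a straight cylinder with cross-section $|\rho-\rho_0|<\frac12$. This is a disc of radius between $\frac12$ and $1$, or an annulus of width one. For $\rho_0=\frac12$ the missing axis has zero capacity and is removable. If $\rho_0=\infty$, we consider $\rho^{1/2}U_n$ in the meridian half-plane and translate in $\rho$ as well, which leads to a plane strip of width one. In each case the local gradient estimate and Rellich's theorem give a nonzero limit. It solves $-\Delta U=\pi^2U$ in the limiting domain, vanishes on its boundary and satisfies \eqref{slab}.

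Expand the limit in the radial Dirichlet eigenfunctions of the cross-section. The coefficient belonging to the eigenvalue $\lambda$ obeys $y''=(\lambda-\pi^2)y$. The bound \eqref{slab} at both ends forces $y=0$ unless $\lambda=\pi^2+16$. Let $j_{0,k}$ be the zeros of $J_0$. For the discs, the $k$th radial eigenvalue lies between $j_{0,k}^2$ and $4j_{0,k}^2$. For the annuli it is the $k$th eigenvalue of $-\partial_\rho^2-1/(4\rho^2)$ on a unit interval, which by the min-max principle lies between $j_{0,k}^2$ and $k^2\pi^2$. For the strip it is $k^2\pi^2$. In all cases
\[
\lambda_1\le4j_{0,1}^2<23.2<\pi^2+16<30.4<j_{0,2}^2\le\lambda_2 .
\]
So the limit vanishes, which is a contradiction.

To pass to all angles, use $x_1\cos\alpha$, $x_2\cos\alpha$ and $x_3\sin\alpha$ as coordinates. The domain \eqref{Om} then no longer depends on $\alpha$, and $e^{-4x_3}He^{4x_3}$ becomes
\begin{equation}
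F(\alpha)=-\cos^2\alpha\,(\partial_1^2+\partial_2^2)-(\sin\alpha\,\partial_3+4)^2-\pi^2 .
\end{equation}
This is an entire family of bounded operators from the axially symmetric part of $H_0^1$ to its dual. For $0<\alpha<\pi/2$, its kernel is nonzero exactly when $\alpha\in\mathcal Z$.

On the nappes, $F(\alpha)$ is conjugate by a smooth positive function of $t$ to
\[
-(\partial_l\pm4\cos\alpha)^2+T-\frac1{4\rho^2}.
\]
The last term tends to zero at infinity. The rest is invertible from $H_0^1$ to $H^{-1}$ on the infinite strip. Indeed, its symbol $(k^2-1)\pi^2-(\ii\xi\pm4\cos\alpha)^2$, $k\ge1$, has no zeros, because $0<4\cos\alpha<\sqrt3\pi$. Hence $\|f\|_{H^1}\le C(\|F(\alpha)f\|_{H^{-1}}+\|f\|_K)$ for a bounded set $K$, and $F(\alpha)$ has closed range and finite-dimensional kernel.

Consequently $F(\bar\alpha)^*F(\alpha)$ is an analytic Fredholm family in a connected complex neighborhood of $(0,\pi/2)$. It is invertible for small positive $\alpha$. By the analytic Fredholm theorem, it is invertible outside a discrete set.

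Finally, for $\alpha\le\pi/6$ there are no zero modes with $j\ne0$. Split $\Omega$ according to whether $l=\rho\sin\alpha+|x_3|\cos\alpha$ is larger or smaller than $\frac12\tan\alpha$. The outer part is a union of normal segments of length at most one, ending on the walls or on the axis. On each of them $v=\rho^{1/2}U$ vanishes at both ends, and the transverse and angular energy is
\[
\int\big(|\partial_tv|^2+(j^2-\tfrac14\cos^2\alpha)\rho^{-2}|v|^2\big)dt>\pi^2\int|v|^2dt
\]
unless $v=0$. The inner part is a union of horizontal discs of radius at most $1/(2\cos\alpha)$. Their first nonzero Neumann eigenvalue is at least $4(1.84)^2\cos^2\alpha>\pi^2$. So $q(U)>0$ for every nonzero $U$ with $j\ne0$. We arrive at the following result.

\begin{theorem}
For the layer \eqref{Om} there is a set $\mathcal Z\subset(0,\pi/2)$, with no accumulation point other than possibly $\pi/2$, such that $S_{12}\ne0$ for all $\alpha\notin\mathcal Z$. For these angles the transmission probability \eqref{T} is bounded below by a positive constant independent of $k$ and $\delta$. If in addition $\alpha\le\pi/6$, then $\ker H=\{0\}$, and the error in \eqref{main} is exactly of order $\delta$.
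\end{theorem}

\section{Harmonic oscillator on the double cone}
Let $\omega>0$, and let the junction again be arbitrary. At energy $E$, the solution on one nappe that decays at infinity is
\begin{equation}
u=l^{1/2+\nu_j}e^{-\omega l^2/4}\,\Psi\Big(\frac{1+\nu_j}2-\frac E{2\omega},\,1+\nu_j,\,\frac{\omega l^2}2\Big),
\end{equation}
where $\Psi$ is the confluent hypergeometric function of the second kind. For $j\ne0$, square integrability at the tip gives on each nappe, as in \cite{KR} but with the index \eqref{nuj},
\begin{equation}\label{Ej}
E=\omega(2n+1+\nu_j),\qquad n=0,1,2,\dots
\end{equation}
For $j=0$, the connection formula for $\Psi$ at the origin \cite{DLMF} yields
\[
a_+=\frac{\Gamma(-\ii\nu)}{\Gamma\big(\frac{1-\ii\nu}2-\frac E{2\omega}\big)},\qquad
a_-=\frac{(\omega/2)^{-\ii\nu}\,\Gamma(\ii\nu)}{\Gamma\big(\frac{1+\ii\nu}2-\frac E{2\omega}\big)} .
\]
Diagonalizing $S$ in \eqref{bc}, we obtain the quantization condition
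\begin{equation}\label{E0}
2\arg\Gamma(\ii\nu)-2\arg\Gamma\Big(\frac{1+\ii\nu}2-\frac E{2\omega}\Big)=\nu\ln\frac{\omega\delta^2}2+\theta_k+2\pi n,
\end{equation}
where $k=1,2$, $n\in\mathbb Z$, and the argument is continuous in $E$. The derivative of the left side is
\[
\frac{\nu}{2\omega}\sum_{i=0}^\infty\Big[\Big(i+\frac12-\frac E{2\omega}\Big)^2+\frac{\nu^2}4\Big]^{-1}>0,
\]
and its integral diverges at both ends of the real line. So \eqref{E0} has exactly one solution $E_{k,n}(\delta)$. It decreases continuously from $+\infty$ to $-\infty$ as $\delta$ decreases, and
\begin{equation}
E_{k,n}\big(\delta e^{-2\pi\tan\alpha}\big)=E_{k,n-1}(\delta).
\end{equation}

These levels approximate those of the layer. Let $u$ be a normalized eigenfunction of $h_\delta$ with eigenvalue $E$ in a fixed bounded interval. By \eqref{ker}, \eqref{ub} and \eqref{main}, $\|I_\delta u\|=1+O(\delta^\gamma)$ and
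\[
(H_\delta-z)^{-1}I_\delta u=(E-z)^{-1}I_\delta u+O(\delta^\gamma).
\]
Hence $H_\delta$ has an eigenvalue within $C\delta^\gamma$ of $E$. If $\ker H=\{0\}$, the converse follows in the same way from \eqref{wb} and \eqref{int}. In that case the spectrum of the layer in any bounded interval is given by \eqref{Ej} and \eqref{E0}, with an error $O(\delta)$.

The levels $\omega(n+\frac12)$ found in \cite{KR} for $j=0$ are thus replaced by two families that descend without end as the layer narrows. Every real number is a limit point of eigenvalues of $H_\delta$ as $\delta\to0$.

\section{Conclusion}
We have derived the quantum Hamiltonian on a cone, with its boundary condition at the tip, from confinement by hard walls. On the circular double cone the junction enters this Hamiltonian only through one unitary $2\times2$ matrix. The tip does select zero angular momentum, as proposed in \cite{KR}, and for uniform thickening it transmits at all but a discrete set of angles. The selected motion is unstable in a strong sense, since its transmission probability and its oscillator levels keep oscillating with the width, however thin the layer is. For other cross-sections the tip can couple only the finitely many modes of $B$ with eigenvalue below one. We have not computed $S$ in closed form, and we do not know whether $\mathcal Z$ is empty. The borderline cones for which $1$ is an eigenvalue of $B$ are not covered.

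\end{document}
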